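\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,times}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\1{{\bf 1}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\OO{\mathcal{O}}
\def\hV{\widehat{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Hopf actions on $\pi_2$-injective and prime vertex algebras}
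\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Hopf algebra of any dimension acting inner faithfully on a $\pi_2$-injective vertex algebra is cocommutative and acts faithfully. This confirms an expectation of Dong, Ren and Yang and a conjecture of Dong and Wang. Secondly, we prove the converse: for a class of vertex algebras containing all vertex operator algebras of nonzero central charge, each of these two conclusions characterizes $\pi_2$-injectivity. Thirdly, we show that the Hopf algebras acting inner faithfully on prime vertex algebras are exactly those acting inner faithfully on commutative domains. A finite-dimensional one is a group algebra if and only if it acts on the extended centroid through a group, and this always happens if it is semisimple.
\end{abstract}

\section{Introduction}

This paper takes up two questions left open in \cite{DW} and \cite{DRY}. We determine the Hopf actions on $\pi_2$-injective vertex algebras without any finiteness assumption, and we study what happens when $\pi_2$-injectivity fails.

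Hopf actions on vertex operator algebras were introduced by Dong and Wang \cite{DW}. They showed that a finite-dimensional Hopf algebra acting faithfully on a simple vertex operator algebra is a group algebra, and they conjectured that the kernel of any Hopf action on such an algebra is a Hopf ideal. Dong, Ren and Yang \cite{DRY} isolated the relevant property of a vertex algebra $V$, namely the injectivity of the map $\pi_2:u\otimes v\mapsto Y(u,z)v$. It holds for all simple vertex algebras of countable dimension and all nondegenerate vertex algebras. They proved that a finite-dimensional Hopf algebra acting inner faithfully on a $\pi_2$-injective vertex algebra is a group algebra, and they verified the conjecture for finite-dimensional Hopf algebras. They also stated the expectation that in arbitrary dimension inner faithfulness forces cocommutativity. Yang \cite{Y} has since extended the finite-dimensional theorem to vertex superalgebras. To our knowledge, both questions have remained open in infinite dimension.

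Our first main result (Theorem \ref{thm-main}) answers both. If an arbitrary Hopf algebra $H$ acts on a $\pi_2$-injective vertex algebra $V$, then the kernel $K$ of the action is a Hopf ideal and $H/K$ is cocommutative. Moreover, $U(\Der(V))\#\C[\Aut(V)]$ acts faithfully on $V$ and contains $H/K$ as a Hopf subalgebra. In particular,
$$V^H=(V^{\mathfrak g})^G$$
for a Lie algebra $\mathfrak g$ of derivations and a group $G$ of automorphisms. It was already shown in \cite{DRY} that $K$ is a bialgebra ideal and that the flip of $V\otimes V$ is $H$-linear. The missing step concerns the antipode, and we supply it by proving that a bialgebra ideal with cocommutative quotient is always a Hopf ideal.

Our second main result (Theorem \ref{thm-converse}) shows that $\pi_2$-injectivity is exactly the right hypothesis. We call $V$ \emph{nowhere commutative} if no nonzero vector is annihilated by all commutators of vertex operators. This is the case for every vertex operator algebra of nonzero central charge, and for every one with $V_0=\C\1$ other than $\C$. We prove that a nowhere commutative vertex algebra is $\pi_2$-injective if and only if all Hopf algebras acting inner faithfully on it are cocommutative, and also if and only if the kernels of all Hopf actions on it are Hopf ideals. One Hopf algebra detects every failure: the coordinate ring of the three-dimensional Heisenberg group. Some noncommutativity is needed for this converse, as Example \ref{ex-comm} shows.

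We then return to the finite-dimensional theorem of \cite{DRY} and extend it to \emph{prime} vertex algebras, those in which $Y(u,z)v\neq0$ for all nonzero $u,v$. A prime vertex algebra has an extended centroid $F$, which is a field containing $\C$, and the $\pi_2$-injective vertex algebras are precisely the prime ones with $F=\C$. Our third main result (Theorems \ref{thm-ss} and \ref{thm-fd}) concerns a finite-dimensional Hopf algebra $H$ acting inner faithfully on a prime vertex algebra. If $H$ is semisimple, then it is a group algebra. In general $H$ acts on $F$, and $H$ is a group algebra if and only if this action factors through a group algebra. The case $F=\C$ is \cite[Theorem 5.5]{DRY}. We also prove that prime vertex algebras and commutative domains admit inner faithful actions of the same Hopf algebras. Thus the analogy with the theorem of Etingof and Walton \cite{EW1}, which motivated \cite{DW}, becomes an actual reduction.

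The extended centroid is due to Martindale \cite{Ma} for associative rings, and to Erickson, Martindale and Osborn \cite{EMO} for nonassociative algebras. We adapt its construction by injective hulls (see \cite{R}) and the density argument of Johnson and Wong \cite{JW}. The proof of the third result depends on the main theorem of \cite{EW1}. The proofs of the first two do not.

The remaining sections are arranged as follows. Section 2 collects background material. Section 3 treats arbitrary Hopf actions on $\pi_2$-injective vertex algebras. In Section 4 we construct the extended centroid and compute the kernel of $\pi_2$ for a prime vertex algebra. Section 5 proves the converse theorem, and Section 6 deals with Hopf actions on prime vertex algebras.

\section{Preliminaries}

The ground field is $\C$ unless another one is indicated, and $\N=\{0,1,2,\dots\}$. Vertex algebras are assumed to be nonzero. No grading or bound on the dimension is imposed.

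\subsection{Vertex algebras}

Let $(V,Y,\1)$ be a vertex algebra, with $Y(u,z)=\sum_{n\in\Z}u_nz^{-n-1}$. Put $\D v=v_{-2}\1$ and $\D^{(i)}=\D^i/i!$. We use the following standard identities \cite{LL}:
\begin{align}
[\D,Y(u,z)]&=Y(\D u,z)=\frac{d}{dz}Y(u,z),\label{eq-D}\\
Y(u,z)v&=e^{z\D}Y(v,-z)u,\label{eq-skew}\\
[u_k,Y(v,z)]&=\sum_{j\geq0}\binom{k}{j}z^{k-j}Y(u_jv,z),\label{eq-comm}\\
(u_mv)_n&=\sum_{i\geq0}(-1)^i\binom{m}{i}\big(u_{m-i}v_{n+i}-(-1)^mv_{m+n-i}u_i\big).\label{eq-iter}
\end{align}
By (\ref{eq-comm}), each $u_0$ belongs to the Lie algebra $\Der(V)$ of derivations of $V$. A commutative algebra $B$ with a derivation $\partial$ is a vertex algebra $(B,\partial)$, with $Y(a,z)b=(e^{z\partial}a)b$.

Let $\A$ be the subalgebra of $\End(V)$ generated by $\D$ and all $u_n$. The ideals of $V$ are its $\A$-submodules. For $n\geq2$ put
$$\pi_n(v^1\otimes\cdots\otimes v^n)=Y(v^1,z_1)\cdots Y(v^{n-1},z_{n-1})v^n,\qquad N_n=\Ker\pi_n\subseteq V^{\otimes n}.$$
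Then $V$ is \emph{$\pi_2$-injective} if $N_2=0$. Let $\tau$ denote the flip of $V\otimes V$. By (\ref{eq-skew}),
\begin{equation}\label{eq-flip}
\pi_2(\tau t)(z)=e^{z\D}\pi_2(t)(-z)\qquad(t\in V\otimes V).
\end{equation}

The argument for the next lemma is taken from \cite[Proposition 4.3]{DRY}; see also \cite{DM,Li1}.

\begin{lemma}\label{lem-N}
The subspace $N_2$ is stable under $\tau$ and under $\A\otimes\A$.
\end{lemma}
\begin{proof}
Stability under $\tau$ follows from (\ref{eq-flip}), so it suffices to consider $\A\otimes1$. Suppose that $\sum_iY(v^i,z)w^i=0$. Differentiation gives $\sum_iY(\D v^i,z)w^i=0$. For $u\in V$ and large $k$, weak associativity gives
$$(z_0+z)^k\sum_iY(Y(u,z_0)v^i,z)w^i=(z_0+z)^kY(u,z_0+z)\sum_iY(v^i,z)w^i=0.$$
The sum on the left lies in $V((z))((z_0))$, which is a vector space over $\C((z))((z_0))$. Hence it is zero.
\end{proof}

\subsection{Hopf algebras and their actions}

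Let $H$ be a Hopf algebra with comultiplication $\Delta(h)=\sum h_1\otimes h_2$, counit $\epsilon$ and antipode $S$. We do not assume that $S$ is bijective. A \emph{bialgebra ideal} is a two-sided ideal $K$ with $\Delta(K)\subseteq K\otimes H+H\otimes K$ and $\epsilon(K)=0$. It is a \emph{Hopf ideal} if also $S(K)\subseteq K$. An $H$-module is \emph{inner faithful} if no nonzero Hopf ideal annihilates it. We quote three results.

\begin{theorem}[{Cartier, Kostant, Milnor--Moore; see \cite[Section 5.6]{M}}]\label{thm-CK}
A cocommutative Hopf algebra over an algebraically closed field $k$ of characteristic zero is the smash product $U(\mathfrak g)\#k[G]$, where $\mathfrak g$ is its Lie algebra of primitive elements and $G$ is its group of group-like elements. If it is finite-dimensional, it equals $k[G]$.
\end{theorem}

\begin{lemma}[\cite{N}]\label{lem-Nichols}
In a finite-dimensional Hopf algebra over any field, bialgebra ideals are Hopf ideals. Dually, subbialgebras are Hopf subalgebras.
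\end{lemma}

\begin{theorem}[{\cite[Theorem 1.3]{EW1}}]\label{thm-EW}
Let $H$ be a finite-dimensional Hopf algebra over $\C$ such that $H$ or $H^*$ is semisimple. If some commutative domain is an inner faithful $H$-module algebra, then $H$ is a group algebra.
\end{theorem}

The two semisimplicity conditions here are equivalent by \cite{LR}.

\begin{definition}[\cite{DW,DRY}]
An \emph{action} of $H$ on a vertex algebra $V$ is an $H$-module structure on $V$ such that
\begin{equation}\label{eq-action}
h\1=\epsilon(h)\1,\qquad hY(u,z)v=\sum Y(h_1u,z)h_2v
\end{equation}
for $h\in H$ and $u,v\in V$. Its \emph{kernel} is the annihilator of $V$ in $H$, and its fixed point subalgebra is $V^H=\{v\in V\mid hv=\epsilon(h)v\text{ for all }h\in H\}$.
\end{definition}

For a given module structure, the elements $h$ satisfying (\ref{eq-action}) form a subalgebra. So it is enough to check (\ref{eq-action}) on generators of $H$.

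\begin{lemma}\label{lem-flip}
Let $H$ act on $V$. Then $H$ commutes with $\D$, each $N_n$ is an $H$-submodule of $V^{\otimes n}$, and $(h\tau-\tau h)(V\otimes V)\subseteq N_2$ for all $h\in H$.
\end{lemma}
\begin{proof}
We have $h(v_{-2}\1)=\sum(h_1v)_{-2}h_2\1=(hv)_{-2}\1$. The map $\pi_n$ is $H$-linear by (\ref{eq-action}). Finally, (\ref{eq-flip}) shows that both $\pi_2(h\tau t)$ and $\pi_2(\tau ht)$ equal $e^{z\D}h\pi_2(t)(-z)$.
\end{proof}

\section{Hopf actions on $\pi_2$-injective vertex algebras}

In this section we prove Theorem \ref{thm-main}. We begin with a statement about Hopf algebras alone. It is a criterion of the same kind as those of Nichols \cite{N}, but it puts no condition on $H$ or on the dimension of the quotient.

\begin{proposition}\label{prop-biideal}
Let $K$ be a bialgebra ideal of a Hopf algebra $H$. If $H/K$ is cocommutative, then $K$ is a Hopf ideal.
\end{proposition}
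\begin{proof}
Let $p:H\to B=H/K$ be the quotient map. Fix $k\in K$ and a finite-dimensional subcoalgebra $C\subseteq H$ containing $k$. Put $R=C^*$, and let $E\subseteq R$ be the annihilator of $C\cap K$. Since $E$ is dual to the cocommutative coalgebra $p(C)$, it is a commutative unital subalgebra of $R$.

Identify the convolution algebra $\Hom(C,B)$ with $R\otimes B$. Its subalgebra $E\otimes B$ consists of the maps vanishing on $C\cap K$. The element $X=p|_C$ lies in $E\otimes B$, and it is invertible in $R\otimes B$ with inverse $X^{-1}=pS|_C$. We show that $X$ is already invertible in $E\otimes B$.

Let $\chi:E\to\C$ be an algebra homomorphism, and put $g_\chi=(\chi\otimes\mathrm{id})(X)\in B$. The algebra $E$ is a product of finite-dimensional local algebras. A nonzero element $r$ in the socle of the factor corresponding to $\chi$ satisfies $er=re=\chi(e)r$ for all $e\in E$. Therefore $X(r\otimes1)=r\otimes g_\chi=(r\otimes1)X$, and so
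$$r\otimes1=\big(X^{-1}(r\otimes1)\big)(1\otimes g_\chi)=(1\otimes g_\chi)\big((r\otimes1)X^{-1}\big).$$
Choose a linear functional $\phi$ on $R$ with $\phi(r)=1$, and apply the $B$-bimodule map $\phi\otimes\mathrm{id}$. We obtain $1=bg_\chi=g_\chi b'$ for some $b,b'\in B$. Thus every $g_\chi$ is invertible.

Let $J$ be the radical of $E$. The image of $X$ in $(E/J)\otimes B\cong\prod_\chi B$ is $(g_\chi)_\chi$, and the ideal $J\otimes B$ is nilpotent. Hence $X$ is invertible in $E\otimes B$. By uniqueness of inverses, $pS|_C\in E\otimes B$. In particular $pS(k)=0$, that is, $S(k)\in K$.
\end{proof}

For any vertex algebra $V$, the group $\Aut(V)$ acts on $\Der(V)$ by conjugation. The cocommutative Hopf algebra
$$\mathcal H(V)=U(\Der(V))\#\C[\Aut(V)]$$
acts on $V$ in the natural way.

\begin{theorem}\label{thm-main}
Let $V$ be a $\pi_2$-injective vertex algebra, and let $H$ be any Hopf algebra acting on $V$, with kernel $K$.
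\begin{enumerate}[{(1)}]
\item $K$ is a Hopf ideal and $H/K$ is cocommutative. In particular, if the action is inner faithful, then it is faithful and $H$ is cocommutative.
\item There are a Lie subalgebra $\mathfrak g\subseteq\Der(V)$ and a subgroup $G\subseteq\Aut(V)$ normalizing $\mathfrak g$ such that $H/K\cong U(\mathfrak g)\#\C[G]\subseteq\mathcal H(V)$, compatibly with the actions on $V$. Moreover, $V^H=(V^{\mathfrak g})^G$.
\item $\mathcal H(V)$ acts faithfully on $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We first recall the argument of \cite[Section 5]{DRY}. The natural map $\End(V)\otimes\End(V)\to\End(V\otimes V)$ is injective, so $H/K\otimes H/K$ acts faithfully on $V\otimes V$. Let $k\in K$. Then $\epsilon(k)\1=k\1=0$, and $\pi_2(kt)=k\pi_2(t)=0$ for $t\in V\otimes V$. As $N_2=0$, the element $\Delta(k)$ annihilates $V\otimes V$, so it maps to zero in $H/K\otimes H/K$. Thus $K$ is a bialgebra ideal. By Lemma \ref{lem-flip}, $h=\tau h\tau$ on $V\otimes V$ for every $h\in H$. Hence $\sum h_1\otimes h_2$ and $\sum h_2\otimes h_1$ have the same image in $H/K\otimes H/K$, and $H/K$ is cocommutative. Proposition \ref{prop-biideal} now shows that $K$ is a Hopf ideal.

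(2) By Theorem \ref{thm-CK}, $H/K=U(\mathfrak g)\#\C[G]$. Primitive elements act as derivations, and group-like elements act as automorphisms. Since $H/K$ acts faithfully, the maps $\mathfrak g\to\Der(V)$ and $G\to\Aut(V)$ are injective. By the Poincar\'e--Birkhoff--Witt (PBW) theorem they induce an embedding $H/K\to\mathcal H(V)$. The formula for $V^H$ holds because $\mathfrak g$ and $G$ generate $H/K$.

(3) Apply (2) to $H=\mathcal H(V)$. The composite $\mathcal H(V)\to\mathcal H(V)/K\to\mathcal H(V)$ is the identity on $\Der(V)$ and on $\Aut(V)$, hence on $\mathcal H(V)$. So $K=0$.
\end{proof}

Simple vertex algebras of countable dimension are $\pi_2$-injective by \cite[Proposition 4.3]{DRY}. This gives the conjecture of Dong and Wang.

\begin{corollary}
The kernel of any Hopf action on a simple vertex algebra of countable dimension, in particular on a simple vertex operator algebra, is a Hopf ideal.
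\end{corollary}

\begin{corollary}
A Hopf algebra acts inner faithfully on some $\pi_2$-injective vertex algebra if and only if it is cocommutative.
\end{corollary}
\begin{proof}
Necessity is Theorem \ref{thm-main}(1). For a vector space $W$, consider the free commutative differential algebra $\Sym(W\otimes\C[\partial])$. It is $\pi_2$-injective when $W$ is finite-dimensional (\cite{Li2}; see \cite[Example 4.12]{DRY}). The same is then true for every $W$, since any tensor involves only a finite-dimensional subspace of $W$. If $H$ is cocommutative, every $H$-module structure on $W$ makes $\Sym(W\otimes\C[\partial])$ an $H$-module algebra on which $H$ commutes with $\partial$. The regular module $W=H$ yields a faithful action.
\end{proof}

\begin{remark}
Theorem \ref{thm-main}(1) also holds for the parity-preserving actions on $\pi_2$-injective vertex superalgebras studied in \cite{Y}. One replaces $\tau$ by the signed flip. Since $H$ preserves parity, conjugation by the signed flip still interchanges $\sum h_1\otimes h_2$ and $\sum h_2\otimes h_1$, and the proof is otherwise unchanged.
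\end{remark}

\section{Prime vertex algebras}

This section explains how $\pi_2$-injectivity can fail. Either $V$ has zero divisors, or $\pi_2$ is bilinear over a field larger than $\C$.

\begin{definition}
A vertex algebra $V$ is \emph{prime} if $Y(u,z)v\neq0$ for all nonzero $u,v\in V$.
\end{definition}

This says that $0$ is a prime ideal in the sense of \cite{Lin}. Clearly $\pi_2$-injective vertex algebras are prime. Simple vertex algebras are prime as well, because by Lemma \ref{lem-N} the relation $Y(u,z)v=0$ implies $Y(a,z)b=0$ for all $a\in\A u$ and $b\in\A v$.

Let $V$ be prime. If $I$ and $J$ are nonzero ideals, then $I\cap J\neq0$, since it contains the coefficients of $Y(a,z)b$ for $a\in I$ and $b\in J$. Let $E$ be the injective hull of the $\A$-module $V$. Every nonzero submodule of $E$ meets $V$ nontrivially, so any two nonzero submodules of $E$ have nonzero intersection. Set
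$$\Lambda=\End_{\A}(E),\qquad \hV=\sum_{\lambda\in\Lambda}\lambda(V).$$

\begin{definition}
The image $F$ of $\Lambda$ in $\End(\hV)$ is the \emph{extended centroid} of $V$, and $\hV=FV$ is the \emph{central closure} of $V$.
\end{definition}

For finitely many $f_i\in F$, the set $\{a\in V\mid f_ia\in V\text{ for all }i\}$ is a nonzero ideal, being a finite intersection of nonzero submodules of $\hV$.

\begin{lemma}\label{lem-F}
$F$ is a field. The map $Y$ extends to an $F$-bilinear map $\hV\times\hV\to\hV((z))$ which makes $\hV$ a vertex algebra. The elements $\D$ and $v_n$ of $\A$ act on $\hV$ as the corresponding operators of this vertex algebra.
\end{lemma}
\begin{proof}
Let $\lambda\in\Lambda$ and $a,v\in V$, with $\lambda a\in V$. By $\A$-linearity and (\ref{eq-skew}),
\begin{equation}\label{eq-cent}
\lambda Y(v,z)a=Y(v,z)\lambda a,\qquad \lambda Y(a,z)v=Y(\lambda a,z)v.
\end{equation}

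Suppose that $\lambda$ is not injective, and choose $0\neq a\in V\cap\Ker\lambda$. If $b\in V$ and $\lambda b\in V$, then $Y(a,z)\lambda b=Y(\lambda a,z)b=0$ by (\ref{eq-cent}), so $\lambda b=0$. Thus $\lambda(V)\cap V=0$, whence $\lambda(V)=0$. For any $\mu\in\Lambda$ the map $\lambda\mu$ is not injective either, because $\mu(E)$ meets $\Ker\lambda$ when $\mu\neq0$. So $\lambda\mu(V)=0$ for all $\mu$, and $\lambda(\hV)=0$.

If $\lambda$ is injective, then $\lambda(E)$ is an injective module, hence a nonzero direct summand of $E$, hence all of $E$. So $\lambda$ is invertible. This shows that $F$ is a division algebra. Given $f,g\in F$, choose $0\neq a\in V$ with $fa,ga\in V$. By (\ref{eq-cent}),
$$fgY(a,z)a=Y(fa,z)ga=gfY(a,z)a.$$
Therefore $fg-gf$ annihilates a nonzero vector, and $fg=gf$.

For $v\in V$, the $\A$-module structure of $\hV$ defines an $F$-linear map $Y(v,z):\hV\to\hV((z))$. For $u=\sum f_iv^i$ with $f_i\in F$ and $v^i\in V$, put $Y(u,z)=\sum f_iY(v^i,z)$. This depends only on $u$, since it is $F$-linear and sends $w\in V$ to $e^{z\D}Y(w,-z)u$. The vertex algebra axioms extend from $V$ to $FV$ by multilinearity. Finally, $(fv)_{-2}\1=f\D v=\D(fv)$.
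\end{proof}

\begin{theorem}\label{thm-kernel}
Let $V$ be a prime vertex algebra. For every $n\geq2$,
$$N_n=\Ker\big(V^{\otimes n}\longrightarrow \hV\otimes_F\cdots\otimes_F\hV\big).$$
\end{theorem}
\begin{proof}
By Lemma \ref{lem-F}, $\pi_n$ factors through a map $\widehat\pi_n$ defined on the $n$-th tensor power of $\hV$ over $F$. We must show that $\widehat\pi_n$ is injective.

Let $v^1,\dots,v^s\in\hV$ be linearly independent over $F$. There is $q\in\A$ with $qv^1\neq0$ and $qv^i=0$ for $i\geq2$. Otherwise $(qv^2,\dots,qv^s)\mapsto qv^1$ would be a well-defined $\A$-linear map from a submodule of $E^{s-1}$ to $E$. Extending it to $E^{s-1}$ would give $v^1\in\sum_{i\geq2}Fv^i$, which is false. Since $\A qv^1$ meets $V$ nontrivially, we may also assume that $qv^1\in V$.

Suppose that $\sum_iY(v^i,z)w^i=0$ with $w^i\in\hV$ and $w^1\neq0$. Choose $q'\in\A$ with $0\neq q'w^1\in V$. Lemma \ref{lem-N}, applied to the vertex algebra $\hV$, gives $Y(qv^1,z)q'w^1=0$. This is impossible because $V$ is prime. Hence $\widehat\pi_2$ is injective.

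Now let $n>2$ and $\widehat\pi_n(\sum_iv^i\otimes t_i)=0$, where the $v^i$ are independent over $F$. Take the coefficient of any monomial in $z_2,\dots,z_{n-1}$ and use the case $n=2$. We find that $\widehat\pi_{n-1}(t_i)=0$ for all $i$, so $t_i=0$ by induction.
\end{proof}

\begin{corollary}\label{cor-char}
A vertex algebra is $\pi_2$-injective if and only if it is prime and its extended centroid is $\C$.
\end{corollary}
\begin{proof}
Let $V$ be prime. If $F=\C$, then $N_2=0$ by Theorem \ref{thm-kernel}. If $f\in F\setminus\C$, choose $0\neq a\in V$ with $fa\in V$. Then $a$ and $fa$ are independent over $\C$, and $a\otimes fa-fa\otimes a$ is a nonzero element of $N_2$.
\end{proof}

\begin{corollary}
A simple vertex algebra $V$ of any dimension is $\pi_2$-injective if and only if $\Ker\D=\C\1$.
\end{corollary}
\begin{proof}
If $\D u=0$, then $u\otimes\1-\1\otimes u\in N_2$. This proves necessity. Conversely, let $f\in F$. The nonzero ideal $\{a\in V\mid fa\in V\}$ equals $V$, so $f\1\in\Ker\D=\C\1$. Since $F$ is a field, $f\in\C$.
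\end{proof}

\section{The converse theorem}

The purpose of this section is to construct noncocommutative Hopf actions on vertex algebras which are not $\pi_2$-injective.

\begin{definition}
A vertex algebra $V$ is \emph{nowhere commutative} if for every nonzero $w\in V$ there are $u,v\in V$ with $[Y(u,z_1),Y(v,z_2)]w\neq0$.
\end{definition}

By (\ref{eq-comm}), it is equivalent to require that $Y(u_sv,z)w\neq0$ for some $u,v\in V$ and $s\in\N$.

\begin{example}
Every noncommutative prime vertex algebra is nowhere commutative. So is every vertex operator algebra of central charge $c\neq0$, since $\omega_3\omega=\frac c2\1$. So is every vertex operator algebra with $V_0=\C\1$ and $\omega\neq0$. Indeed, $\omega_1\omega=2\omega$, and $Y(\omega,z)w=0$ forces first $w\in V_0=\C\1$ and then $w=0$.
\end{example}

The actions will be built from zero modes. The next lemma guarantees that there are enough of them.

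\begin{lemma}\label{lem-zero}
Let $I$ be a nonzero ideal of a nowhere commutative vertex algebra $V$. Then the subspace $Z=\{a_0\mid a\in I\}$ of $\Der(V)$ is infinite-dimensional.
\end{lemma}
\begin{proof}
Suppose that $\dim Z<\infty$. Fix $a\in I$ and $w\in V$.

\emph{Step 1.} We claim that for all $u,v\in V$ and $n\in\N$,
\begin{equation}\label{eq-P}
P_n(z):=\sum_{i\geq0}Y(u_n\D^{(i)}v,z)a_iw=0.
\end{equation}
Fix $u$ and $v$. The sum is finite, and $P_n=0$ for large $n$. If the claim fails, let $n$ be the largest index with $P_n\neq0$. Since $(\D^{(i)}b)_m=(-1)^i\binom mi b_{m-i}$ for $b\in V$, formula (\ref{eq-iter}) gives
\begin{equation}\label{eq-three}
\sum_{m\in\Z}(v_ma)_0w\,z^{-m-1}=\sum_{i\geq0}Y(\D^{(i)}v,z)a_iw+\sum_{i\geq0}Y(\D^{(i)}a,-z)v_iw.
\end{equation}
The coefficients of the left side lie in the finite-dimensional space $Zw$. Choose $k\in\N$ so that every $u_l$ with $l\geq k$ annihilates $Zw$, all $a_iw$ and $v_iw$ with $i\geq0$, and the finitely many $\D^{(i)}a$ with $v_iw\neq0$. Put
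$$p(y,z)=y^k(y+z)^k(y-z)^n,\qquad T=\Res_y\,p(y,z)Y(u,y).$$
The operator $T$ is a finite $\C[z]$-linear combination of the $u_l$ with $l\geq k$. By (\ref{eq-comm}),
$$[T,Y(b,\pm z)]=\sum_{j\geq0}\frac1{j!}(\partial_y^jp)(\pm z,z)\,Y(u_jb,\pm z)\qquad(b\in V).$$

Apply $T$ to (\ref{eq-three}). It annihilates the left side. It also annihilates the second sum on the right. Indeed, $Tv_iw=0$, and for $v_iw\neq0$ the commutator with $Y(\D^{(i)}a,-z)$ vanishes, because $(\partial_y^jp)(-z,z)=0$ for $j<k$ and $u_j\D^{(i)}a=0$ for $j\geq k$. As $Ta_iw=0$, what remains is
$$0=\sum_{j\geq0}\frac1{j!}(\partial_y^jp)(z,z)P_j(z)=z^k(2z)^kP_n(z).$$
Here the terms with $j<n$ vanish by the choice of $p$, and those with $j>n$ by the choice of $n$. This contradiction proves (\ref{eq-P}).

\emph{Step 2.} Let $\mathcal T$ be the space of finitely supported sequences $(c^i)_{i\geq0}$ in $V$ such that
\begin{equation}\label{eq-T}
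\sum_{i\geq0}Y(u_n\D^{(i)}v,z)c^i=0\qquad\text{for all }u,v\in V,\ n\in\N.
\end{equation}
We claim that $\mathcal T=0$. By Lemma \ref{lem-N}, $\mathcal T$ is stable under the componentwise action of $\A$. Suppose that $\mathcal T\neq0$. Take a nonzero member $(c^i)$ with as few nonzero entries as possible, and let $m$ be the largest index with $c^m\neq0$. By minimality, an element of $\A$ annihilating $c^m$ annihilates every $c^i$.

Since $V$ is nowhere commutative, there are $u,v\in V$ and $s\in\N$ with $Y(u_sv,z)c^m\neq0$. For these $u$ and $v$, take $s$ maximal. For $r>s$ all modes of $u_rv$ annihilate $c^m$, and therefore
$$Y(\D^{l}u_rv,z)c^i=0\qquad(r>s,\ i,l\in\N).$$
By (\ref{eq-D}) and induction on $i$,
$$u_n\D^{(i)}v=\sum_{j=0}^i\binom nj\D^{(i-j)}u_{n-j}v.$$
Substitute this in (\ref{eq-T}) with $n=s+m$. For $j\leq i\leq m$ we have $n-j>s$ unless $j=i=m$. Hence $\binom{s+m}{m}Y(u_sv,z)c^m=0$, a contradiction.

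\emph{Step 3.} By Steps 1 and 2, $a_iw=0$ for all $a\in I$, $w\in V$ and $i\in\N$. By (\ref{eq-skew}), $Y(w,z)I\subseteq I[[z]]$ for all $w\in V$. Thus $[Y(u,z_1),Y(v,z_2)]a$ lies in $I[[z_1,z_2]]$ for $a\in I$. By locality it is annihilated by a power of $z_1-z_2$, so it is zero. This is impossible for $a\neq0$.
\end{proof}

\begin{lemma}\label{lem-pair}
Let $V$ be nowhere commutative and not $\pi_2$-injective. Then $V$ has linearly independent commuting derivations $d$ and $e$ such that
\begin{equation}\label{eq-de}
Y(du,z)ev=Y(eu,z)dv\qquad(u,v\in V).
\end{equation}
Moreover, $U(\Der(V))$ does not act faithfully on $V$.
\end{lemma}
\begin{proof}
Assume first that $V$ is not prime. By Lemma \ref{lem-N} there are nonzero ideals $I$ and $J$, possibly equal, with $Y(a,z)b=Y(b,z)a=0$ for all $a\in I$ and $b\in J$. By Lemma \ref{lem-zero} we can choose $a\in I$ and $b\in J$ so that $d=a_0$ and $e=b_0$ are linearly independent. We have $dV\subseteq I$, $eV\subseteq J$ and $dJ=eI=0$. Hence $de=ed=0$ on $V$, and both sides of (\ref{eq-de}) vanish. The product $de$ is nonzero in $U(\Der(V))$.

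Assume next that $V$ is prime. By Corollary \ref{cor-char} there is $f\in F\setminus\C$, and $f$ is transcendental over $\C$. By Lemma \ref{lem-zero}, the nonzero ideal $\{a\in V\mid fa,f^2a\in V\}$ contains an element $a$ with $a_0\neq0$. Put
$$d=a_0,\qquad e=(fa)_0,\qquad e'=(f^2a)_0.$$
These are derivations of $V$, and $ev=fdv$ and $e'v=f^2dv$ for $v\in V$. So $d,e,e'$ are linearly independent over $\C$. Since $f$ commutes with $\A$, we have $de=ed$ and $e^2=de'$ on $V$. Both sides of (\ref{eq-de}) equal $fY(du,z)dv$. Finally, $e^2-de'$ is nonzero in $U(\Der(V))$ by the PBW theorem.
\end{proof}

Let $\OO=\C[x,y,t]$ be the coordinate ring of the three-dimensional Heisenberg group, in coordinates for which $x$ and $y$ are primitive and
$$\Delta(t)=t\otimes1+1\otimes t+x\otimes y-y\otimes x.$$
This Hopf algebra is not cocommutative. Its primitive elements are the polynomial homomorphisms from the Heisenberg group to the additive group. They vanish on the commutator subgroup $\{x=y=0\}$, so they form the space $\C x+\C y$. The grading $\deg x=\deg y=1$, $\deg t=2$ shows that $\OO$ is a connected coalgebra. A coalgebra map on a connected coalgebra is injective if it is injective on primitive elements \cite[Section 5.3]{M}. Hence every nonzero Hopf ideal of $\OO$ contains a nonzero element of $\C x+\C y$.

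\begin{theorem}\label{thm-converse}
For a nowhere commutative vertex algebra $V$, the following are equivalent.
\begin{enumerate}[{(1)}]
\item $V$ is $\pi_2$-injective.
\item $V$ is prime with extended centroid $\C$.
\item Every Hopf algebra acting inner faithfully on $V$ is cocommutative.
\item The kernel of every Hopf action on $V$ is a Hopf ideal.
\item $U(\Der(V))$ acts faithfully on $V$.
\item $\OO$ has no inner faithful action on $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Corollary \ref{cor-char}, and (1) implies (3)--(6) by Theorem \ref{thm-main}.

Suppose that (1) fails. Then (5) fails by Lemma \ref{lem-pair}. Let $d$ and $e$ be as in that lemma. Since they commute, $V$ is an $\OO$-module on which $x,y,t$ act as $d,e,0$. Condition (\ref{eq-action}) holds for $x$ and $y$ because $d$ and $e$ are derivations, and for $t$ it reduces to (\ref{eq-de}). Thus $\OO$ acts on $V$. No nonzero element of $\C x+\C y$ acts as zero, so the action is inner faithful. Hence (3) and (6) fail. The kernel of this inner faithful action contains $t$, so it is not a Hopf ideal, and (4) fails.
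\end{proof}

When $V$ is a vertex operator algebra, Theorem \ref{thm-converse} refers to all actions satisfying (\ref{eq-action}), as in \cite{DRY}. The action of $\OO$ need not fix the conformal vector.

The hypothesis of Theorem \ref{thm-converse} cannot be omitted, even for prime vertex algebras.

\begin{example}\label{ex-comm}
Let $V=(\C[x,y],\,2x\partial_x+3y\partial_y)$. Then $x^3\otimes y^2-y^2\otimes x^3\in N_2$, so $V$ is not $\pi_2$-injective. Let $H$ act on $V$. Then $\C[x,y]$ is an $H$-module algebra, and $H$ preserves the eigenspaces $\C x$ and $\C y$ of $\D$. So every monomial spans an $H$-submodule. It follows that $H$ also acts on the vertex algebra $(\C[x,y],\,x\partial_x+\sqrt2\,y\partial_y)$. The latter is $\pi_2$-injective, because distinct monomials have distinct eigenvalues $\lambda$ and the series $e^{\lambda z}$ are linearly independent. By Theorem \ref{thm-main}, $V$ satisfies (3) and (4) of Theorem \ref{thm-converse}.
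\end{example}

\section{Hopf actions on prime vertex algebras}

In this section we reduce Hopf actions on prime vertex algebras to Hopf actions on commutative domains. Let $V$ be prime, with extended centroid $F$ and central closure $\hV$. Let $\Gamma(V)$ be the $\C$-subalgebra of the symmetric algebra $\Sym_F(\hV)$ generated by $V\subseteq\Sym^1_F(\hV)$. It is a graded commutative domain whose component of degree one is $V$.

\begin{proposition}\label{prop-Gamma}
Every action of a Hopf algebra $H$ on a prime vertex algebra $V$ extends to an $H$-module algebra structure on $\Gamma(V)$.
\end{proposition}
\begin{proof}
The tensor algebra $T(V)$ is an $H$-module algebra. The kernel $J=\bigoplus_{n\geq2}J_n$ of $T(V)\to\Gamma(V)$ is a graded ideal, and we must show that it is $H$-stable. In characteristic zero, a tensor maps to zero in a symmetric power exactly when its symmetrization is zero. So Theorem \ref{thm-kernel} gives
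$$J_n=\Big\{t\in V^{\otimes n}\ \Big|\ \sum_{\sigma\in S_n}\sigma t\in N_n\Big\}.$$
The subspace $N_n$ is $S_n$-stable by Theorem \ref{thm-kernel} and $H$-stable by Lemma \ref{lem-flip}. It therefore suffices to show that $H$ and $S_n$ commute on $V^{\otimes n}/N_n$.

Let $\sigma$ be the transposition $(i,i+1)$. For $\alpha\in V^{\otimes(i-1)}$, $\beta\in V^{\otimes2}$ and $\gamma\in V^{\otimes(n-i-1)}$,
$$(h\sigma-\sigma h)(\alpha\otimes\beta\otimes\gamma)=\sum h_1\alpha\otimes(h_2\tau-\tau h_2)\beta\otimes h_3\gamma.$$
By Lemma \ref{lem-flip} this lies in $V^{\otimes(i-1)}\otimes N_2\otimes V^{\otimes(n-i-1)}$, which is contained in $N_n$ by Theorem \ref{thm-kernel}.
\end{proof}

\begin{theorem}\label{thm-ss}
\begin{enumerate}[{(1)}]
\item A Hopf algebra $H$ acts inner faithfully on some prime vertex algebra if and only if it acts inner faithfully on some commutative domain. If such an $H$ is finite-dimensional, the vertex algebra can be chosen to be an $\N$-graded vertex operator algebra with $V_0=\C\1$ and $\omega\in V^H$.
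\item A finite-dimensional semisimple Hopf algebra acting inner faithfully on a prime vertex algebra is a group algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
If $H$ acts inner faithfully on a prime vertex algebra $V$, then it acts inner faithfully on $\Gamma(V)\supseteq V$ by Proposition \ref{prop-Gamma}. This proves necessity in (1). Together with Theorem \ref{thm-EW}, it proves (2).

Conversely, let $B$ be a commutative $H$-module algebra, regarded as a vertex algebra with $\D=0$. Choose an $H$-submodule $W\subseteq B$ with the same annihilator as $B$. If $\dim H<\infty$, we can and do take $\dim W<\infty$. Let $V_{\Z\alpha}=\bigoplus_{n\in\Z}M_n$ be the lattice vertex operator algebra with $(\alpha,\alpha)=2$, where $M_n=M(1)\otimes e^{n\alpha}$ has lowest weight $n^2$ (see \cite{LL}). Let $W^n$ be the span of the $n$-fold products of elements of $W$, with $W^0=\C$, and put
\begin{equation}\label{eq-VB}
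V=\bigoplus_{n\geq0}M_n\otimes W^n\subseteq V_{\Z\alpha}\otimes B.
\end{equation}
This is a vertex subalgebra containing the conformal vector $\omega\otimes1$. The Hopf algebra $H$ acts on it through the second factor, fixes $\omega\otimes1$, and has the same kernel on $V$ as on $B$. If $\dim W<\infty$, then $V$ is an $\N$-graded vertex operator algebra with $V_0=\C\1$.

Now let $B$ be a domain, and let $\{v^i\}$ be a basis of $V_{\Z\alpha}$. The series $Y(v^i,z)v^j$ are linearly independent, because the simple vertex operator algebra $V_{\Z\alpha}$ is $\pi_2$-injective. So $Y(\sum v^i\otimes a^i,z)\sum v^j\otimes b^j=0$ forces $a^ib^j=0$ for all $i,j$. Hence $V$ is prime.
\end{proof}

Neither semisimplicity nor primeness can be dropped from Theorem \ref{thm-ss}(2).

\begin{example}
Sweedler's four-dimensional Hopf algebra, with group-like generator $g$ and skew-primitive generator $x$, acts inner faithfully on $\C[t]$ by $gt=-t$ and $xt=1$ \cite{EW1}. The nonzero element $(1-g)x$ acts as zero. Thus (\ref{eq-VB}) gives a prime vertex operator algebra with an inner faithful action of Sweedler's algebra which fixes $\omega$ and whose kernel is not a Hopf ideal. In particular, the conjecture of Dong and Wang does not extend from simple to prime vertex operator algebras.
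\end{example}

\begin{example}
Let $H$ be any finite-dimensional Hopf algebra and $W$ its regular module. Let $B=\C\oplus W$ with $W^2=0$. Then $H$ acts faithfully on the vertex operator algebra $M_0\oplus(M_1\otimes W)$ given by (\ref{eq-VB}).
\end{example}

We finish by showing that, for a finite-dimensional Hopf algebra, the only obstruction lies in the extended centroid. Let $H$ be finite-dimensional and act on a prime vertex algebra $V$. Put $R=H^*$, and let $\rho:\Gamma(V)\to\Gamma(V)\otimes R$, $a\mapsto\sum a_{(0)}\otimes a_{(1)}$, be the corresponding coaction. Let $Q$ be the field of fractions of $\Gamma(V)$. Each element of $F$ is a quotient of two elements of $V$, so $Q$ is also the field of fractions of $\Sym_F(\hV)$.

It is known that a coaction of this kind extends to $Q$ (see \cite{S}), and we recall why. The linear map $a\otimes r\mapsto\rho(a)(1\otimes r)$ is a bijection of $\Gamma(V)\otimes R$, with inverse $a\otimes r\mapsto\sum a_{(0)}\otimes S(a_{(1)})r$. It intertwines left multiplication by $a\otimes1$ with left multiplication by $\rho(a)$. So for $a\neq0$, left multiplication by $\rho(a)$ is injective, and $\rho(a)$ is invertible in the finite-dimensional $Q$-algebra $Q\otimes R$. Hence $\rho$ extends to an algebra homomorphism $Q\to Q\otimes R$. The extension is coassociative and counital, since these identities hold on $\Gamma(V)$.

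Choose an $F$-basis $\{v^i\}$ of $\hV$. For $u\in V$ write
$$\rho(u)=\sum_iv^ic_i(u),\qquad c_i(u)\in F\otimes R.$$
Let $L$ be the $F$-subalgebra of $F\otimes R$ generated by all $c_i(u)$. It plays the role of the commutative coideal subalgebras used in \cite{EW1}.

\begin{lemma}\label{lem-L}
The algebra $L$ is commutative, and $\rho(F)\subseteq L$. In particular, $F$ is an $H$-module subalgebra of $Q$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm-kernel}, $(V\otimes V)/N_2$ is a subspace of $\hV\otimes_F\hV$. The coaction on it sends the class of $u\otimes v$ to $\sum_{i,j}(v^i\otimes v^j)c_i(u)c_j(v)$. By Lemma \ref{lem-flip} this coaction commutes with the flip. Hence $c_i(u)c_j(v)=c_j(v)c_i(u)$, and $L$ is commutative.

Let $f\in F$, and choose $0\neq a\in V$ with $b=fa\in V$. Then $a\otimes b-b\otimes a\in N_2$, so
\begin{equation}\label{eq-ab}
c_i(a)c_j(b)=c_i(b)c_j(a)\qquad\text{for all }i,j.
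\end{equation}
The determinant of left multiplication by $\rho(a)=\sum v^jc_j(a)$ is a nonzero polynomial over $F$ in the variables $v^j$. As $F$ is infinite, there are $\lambda_j\in F$ such that $\alpha=\sum\lambda_jc_j(a)$ is invertible in $F\otimes R$. Its inverse is a polynomial in $\alpha$, so it lies in $L$. Put $\beta=\sum\lambda_jc_j(b)$. Multiplying (\ref{eq-ab}) by $v^i\lambda_j$ and summing, we get $\rho(a)\beta=\rho(b)\alpha$. Thus $\rho(f)=\rho(a)^{-1}\rho(b)=\beta\alpha^{-1}\in L$.
\end{proof}

\begin{theorem}\label{thm-fd}
Let $H$ be a finite-dimensional Hopf algebra acting inner faithfully on a prime vertex algebra $V$ with extended centroid $F$. Then $H$ is a group algebra if and only if its action on $F$ factors through a quotient Hopf algebra which is a group algebra.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. The matrix coefficients of $V$ generate a subbialgebra of $R$. Its annihilator in $H$ is a Hopf ideal by Lemma \ref{lem-Nichols}, and this ideal acts as zero on $V$. So, by inner faithfulness, the coefficients of $V$ generate $R$.

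By assumption there is a Hopf algebra surjection $H\to\C[G]$ inducing the action on $F$. We may take $G$ to be a finite group of automorphisms of $F$. Then $\C[G]^*$ is a Hopf subalgebra of $R$, with primitive idempotents $\delta_g$, and
$$\rho(f)=\sum_{g\in G}g(f)\otimes\delta_g\qquad(f\in F).$$
Distinct field automorphisms are linearly independent, so $\rho(F)$ spans $F\otimes\C[G]^*$ over $F$. By Lemma \ref{lem-L}, $1\otimes\delta_g\in L$, and hence $1\otimes\delta_g$ commutes with $\rho(V)$. Therefore each $\delta_g$ is central in $R$.

The ideal $(1-\delta_1)R$ is generated by the augmentation ideal of $\C[G]^*$, so it is a Hopf ideal. Put $R'=R/(1-\delta_1)R\cong\delta_1R$. The induced coaction of $R'$ on $F$ is trivial. Hence $\hV=FV$ is a comodule over the $F$-Hopf algebra $F\otimes R'$. The image $L'$ of $L$ in $F\otimes R'$ is the subalgebra generated by the coefficients of this comodule. So $L'$ is a commutative subbialgebra, and a Hopf subalgebra by Lemma \ref{lem-Nichols}.

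By Theorem \ref{thm-CK}, the dual of $L'$ becomes a finite group algebra over the algebraic closure of $F$. Thus $L'$ is cosemisimple, that is, a sum of simple subcoalgebras of $F\otimes R'$. Each of these has the form $F\otimes C$ with $C\subseteq R'$, because $(R')^*$ modulo its radical is a product of matrix algebras over $\C$. Therefore $L'=F\otimes L_0$ for a commutative subalgebra $L_0\subseteq R'$. The images in $R'$ of the coefficients of $V$ lie in $L_0$, and they generate $R'$. So $R'=L_0$ is commutative. By Theorem \ref{thm-CK} it is the dual of a finite group algebra, and hence a semisimple algebra.

Now $R=\delta_1R\times(1-\delta_1)R$, where the first factor is semisimple and the counit vanishes on the second. So $R$ has a left integral on which the counit is nonzero, and $R$ is semisimple by Maschke's theorem \cite[Theorem 2.2.1]{M}. Since $H$ acts inner faithfully on the domain $\Gamma(V)$, Theorem \ref{thm-EW} shows that $H$ is a group algebra.
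\end{proof}

\begin{remark}
Finite-dimensional Hopf algebras acting inner faithfully on commutative domains are called Galois-theoretical in \cite{EW2}, where many pointed examples are given. Theorem \ref{thm-ss} identifies them with the finite-dimensional Hopf algebras acting inner faithfully on prime vertex operator algebras. It does not classify them.
\end{remark}

\end{document}
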